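\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\eK}{\mathsf K}
\newcommand{\eE}{\mathsf E}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\dn}{\operatorname{dn}}

\begin{document}

\title{A homoclinic line bounds the relaxational regime of zig--zags and abnormal rolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normal form for the crossover from zig--zags to abnormal rolls in electroconvection has no potential in general. It is shown to possess a nonlocal Lyapunov functional everywhere below its line of homoclinic bifurcations. Below this line, and below the onset of abnormal rolls, every solution converges to a stationary state. Above both lines every long ring without misalignment carries a travelling wave, so the boundary is sharp. The functional decides the stability of the zig--zags and identifies the homoclinic line as a Maxwell line.
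\end{abstract}

\maketitle

A pattern--forming system with a Lyapunov functional relaxes, whereas one without it may drift or oscillate \cite{CrHo}. Near a steady primary instability the amplitude equations often have a potential. At a secondary instability the new mode couples to the phase of the pattern, and this property is usually lost \cite{CoIo}. It is then rarely known exactly where in parameter space relaxation ends.

A prominent example is electroconvection in planarly aligned nematics. Depending on the driving frequency, normal rolls give way to zig--zags (ZZs) or to abnormal rolls (ARs), in which the director acquires a homogeneous twist \cite{Plaut,Krekhov}. Rudroff, Zhao, Kramer and Rehberg \cite{RZKR} observed the codimension--2 (C2) point where the two instabilities meet and introduced a normal form for it. From its static solutions they found a line HB of homoclinic bifurcations, which starts at the C2 point and terminates the ZZs. Zhao and Kramer \cite{ZK} showed by analysis and simulation that HB separates stationary ZZ walls from spontaneously accelerating AR walls. These studies concern particular solutions. To our knowledge no Lyapunov functional, and no result for arbitrary initial states, has been given.

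In this paper we determine the exact region in which the normal form is relaxational, for all values of its coefficients. The key fact is that both equations contain the same cubic nonlinearity. This allows a construction in the spirit of Popov's criterion for feedback systems \cite{Popov}. Lyapunov functionals, and the comparison of growth rates with the Hessian of an energy, are familiar from phase--field models \cite{Cag,BaFi} and related systems with a conservation law \cite{Morita,PSZ}. Nonreciprocal models can also have a formal gradient structure whose functional need not decrease \cite{Greve}. The functional found here does decrease, and it does so up to the onset of travelling waves in long systems.

With primes denoting $\partial_y$, the equations of Ref.~\cite{RZKR} for the twist $\phi$ and the roll phase $\theta$ are
\begin{align}
\partial_t\phi&=(\mu-g\phi^2)\phi+K\phi''-\gamma(\theta'+P_a),\label{m1}\\
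\partial_t\theta&=J',\qquad J=D(\theta'+P_a)-(\nu+h\phi^2/3)\phi .\label{m2}
\end{align}
Here $g,h,K,D,\gamma>0$, the control parameters are $\mu$ and $\nu$, and $P_a$ is the misalignment. The C2 point is $\mu=\nu=0$. For $h=0$ and $\nu<0$ this is Caginalp's phase--field model \cite{Cag}. The term in $h$, which creates HB, spoils the usual free energy of that model.

We consider a \emph{ring} of length $L$, and a \emph{channel} of length $L$ with pinned ends, $\theta=\phi'=0$. The channel is the ring of length $2L$ restricted to even $\phi$ and odd $\theta$. The smallest nonzero wave number is $k_1=2\pi/L$ or $\pi/L$, respectively. Initial data are arbitrary in the Sobolev space $H^1$. Let
\[
\mu_{hb}=-3g\nu/h,\qquad \mu_*=\max(0,\mu_{hb}).
\]
The curve $\mu=\mu_*$ is the line HB for $\nu<0$ and the onset of ARs for $\nu>0$. We prove the following.

(I) \emph{If $\mu\le\mu_*$, every solution converges to a single stationary state. This holds in both geometries and for every $L$ and $P_a$.}

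(II) \emph{If $\mu>\mu_*$ and $P_a=0$, every sufficiently long ring carries a nonuniform travelling wave. Its speed satisfies $0<c^2\le\gamma h(\mu-\mu_{hb})/(3g)$.}

(III) \emph{If $\mu\le\mu_{hb}$, the unstable growth rates of any stationary state are real. Their number, with geometric multiplicity, equals the number of negative eigenvalues of the Hessian of the energy (\ref{E}). For all parameters, stationary states with more than one wall in the channel, or more than one pair of walls on the ring, are unstable. For $\mu\ge\mu_{hb}$ all nonuniform stationary states are unstable.}

We first rewrite the equations. Put
\begin{gather*}
S=\gamma/D,\qquad m=\mu-S\nu,\qquad g_1=g+Sh/3,\qquad \eta=\gamma P_a,\\
\alpha=g/g_1\in(0,1),\qquad \beta=D+(1-\alpha)K,\qquad
\delta=\alpha m-\mu=(1-\alpha)(\mu_{hb}-\mu).
\end{gather*}
The ZZ instability is at $m=0$ and HB is at $\delta=0$. With $M=-\partial_y^2$ define
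\[
F=-K\phi''-m\phi+g_1\phi^3,\qquad A=-(K+D)\phi''-\mu\phi+g\phi^3 .
\]
The cubic terms cancel in $A-\alpha F$, so that
\begin{equation}
A=\alpha F+B\phi,\qquad B=\delta+\beta M .\label{AF}
\end{equation}
Equation (\ref{m1}) reads $\partial_t\phi=-F-SJ$, and (\ref{m2}) gives $\gamma\,\partial_t\theta'=D(SJ)''$. In terms of $Q=\gamma\theta'+D\phi''$ the system therefore becomes
\begin{equation}
\partial_t\phi=-A-Q-\eta,\qquad \partial_tQ=DMF .\label{sys}
\end{equation}
We write $\bar u=\av u$ for the spatial average and put $\tilde u=u-\bar u$, $\av{u,v}=\av{uv}$ and $\|u\|^2=\av{u^2}$. One has $\bar Q=0$. The pair $(\phi,Q)$ determines $\theta$, because $\bar\theta$ is conserved on the ring and $\theta$ is pinned in the channel.

Equations (\ref{m1},\ref{m2}) are semilinear parabolic. Their solutions are smooth for $t>0$ and continue as long as the $H^1$ norms stay finite \cite{Henry}. It suffices to control $\phi$. If $\phi$ is bounded in $H^1$, then (\ref{m2}) is a heat equation with a source of zero mean that is bounded in $L^2$. Thus $\theta$ is bounded in $H^1$, and for $t\ge1$ in $H^s$ with $s<2$. Using the two equations alternately gives bounds in all Sobolev norms for $t\ge1$. An orbit on which $\phi$ is bounded in $H^1$ is therefore precompact.

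For any constant $F_s$ let
\[
E_0=\av{\tfrac K2\phi'^2-\tfrac m2\phi^2+\tfrac{g_1}4\phi^4},\qquad
V_0=E_0-F_s\bar\phi+\tfrac12\av{Q,(DM)^{-1}Q}.
\]
Put $f=g_1\phi^3-m\phi-F_s$ and $b=g\phi^3-\mu\phi+\eta$. The terms containing $Q$ cancel in $dV_0/dt$, and
\begin{equation}
-\frac{dV_0}{dt}=\av{F-F_s,A+\eta}
=K(K+D)\|\phi''\|^2+\av{[Kb_\phi+(K+D)f_\phi]\phi'^2}+\av{fb}.\label{V0}
\end{equation}
The square bracket is bounded below, $\|\phi'\|^2\le\|\phi\|\,\|\phi''\|$, and $fb$ grows like $\phi^6$. So the right side is bounded below and $V_0$ grows at most linearly. Since $V_0$ controls the $H^1$ norm of $\phi$, solutions exist for all time and all parameters.

Identity (\ref{V0}) also proves (I) in the sector $\mu_{hb}<\mu\le0$. There $m=(\delta+\mu)/\alpha<0$, so both $f$ and $b$ increase strictly with $\phi$. Let $\phi_s$ be the zero of $b$ and choose $F_s$ such that $f(\phi_s)=0$. Every term on the right of (\ref{V0}) is then nonnegative, and the sum vanishes only for $\phi\equiv\phi_s$. By LaSalle's invariance principle \cite{Henry}, $\phi\to\phi_s$ and $Q\to0$.

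The remaining region $\mu\le\mu_{hb}$ contains the ZZs and the hysteresis, and it needs a different functional. Define the energy and its gradient,
\begin{equation}
E[\phi]=E_0+\frac1\alpha\Big(\eta\bar\phi+\frac\delta2\bar\phi^{\,2}\Big),\qquad
G=F+\frac{\eta+\delta\bar\phi}{\alpha}.\label{E}
\end{equation}
Let $R=Q+B\tilde\phi$, which has zero mean. By (\ref{AF}), the system (\ref{sys}) turns into
\begin{equation}
\partial_t\phi=-\alpha G-R,\qquad \partial_tR=DM\tilde G+B\,\partial_t\tilde\phi .\label{sys2}
\end{equation}
Stationary states are exactly the critical points of $E$, with $R=0$. Now assume
\begin{equation}
\delta+\beta k_1^2>0,\label{cond}
\end{equation}
which holds for every $L$ if $\mu\le\mu_{hb}$. On functions of zero mean, $B$ and $C=(\alpha B+DM)^{-1}$ are then positive operators that commute with $M$. The Lyapunov functional is
\begin{equation}
V=E[\phi]+\tfrac12\av{R,CR}.\label{V}
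\end{equation}
To see this, insert $R=-\partial_t\tilde\phi-\alpha\tilde G$ and $\partial_t\bar\phi=-\alpha\bar G$:
\[
\frac{dV}{dt}=-\alpha\bar G^2+\av{\tilde G,\partial_t\tilde\phi}
-\av{\partial_t\tilde\phi+\alpha\tilde G,\;C(DM\tilde G+B\,\partial_t\tilde\phi)} .
\]
The mixed terms cancel because $C(\alpha B+DM)=1$. What is left is
\begin{equation}
\frac{dV}{dt}=-\alpha\bar G^2-\av{\partial_t\tilde\phi,CB\,\partial_t\tilde\phi}
-\alpha D\av{\tilde G,CM\tilde G}.\label{dV}
\end{equation}
The Fourier symbols of $CB$ and $CM$ have positive lower bounds. Together with the first equation of (\ref{sys2}) this gives, for some $c_0>0$,
\begin{equation}
-dV/dt\ge c_0\big(\|\partial_t\phi\|^2+\|G\|^2+\|R\|^2\big).\label{diss}
\end{equation}
The quartic term makes $E$ coercive in $H^1$. So every orbit is precompact and its limit points are stationary.

Let $\phi_\infty$ be a limit point and $V_\infty=E[\phi_\infty]$. The energy is a polynomial on $H^1$ with a Fredholm Hessian. The {\L}ojasiewicz--Simon inequality \cite{Simon} therefore provides $0<\vartheta\le1/2$ such that $|E-V_\infty|^{1-\vartheta}\le{\rm const}\,\|G\|$ in an $H^2$ neighborhood of $\phi_\infty$. Since $R$ is bounded, $(V-V_\infty)^{1-\vartheta}\le{\rm const}\,(\|G\|+\|R\|)$ there. Unless the solution is already stationary, (\ref{diss}) yields
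\[
\|\partial_t\phi\|\le-{\rm const}\;\frac{d}{dt}(V-V_\infty)^\vartheta .
\]
The $L^2$ length of the path inside the neighborhood is thus at most ${\rm const}\,(V-V_\infty)^\vartheta$. On a precompact orbit, closeness to $\phi_\infty$ in $L^2$ implies closeness in $H^2$. Hence the orbit is eventually trapped in the neighborhood and converges to $\phi_\infty$. This completes the proof of (I), and extends it to $\mu<\mu_{hb}+\beta k_1^2/(1-\alpha)$.

We next turn to the stability of a stationary state $\phi$. Let $\cL=KM-m+3g_1\phi^2$. Consider a perturbation $e^{\lambda t}u(y)$ of $\phi$, with $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. Eliminating the perturbation of $Q$ from (\ref{sys}) gives $(\alpha\lambda+DM)\cL u+\lambda(\lambda+B)u=0$. This is equivalent to
\begin{equation}
T(\lambda)u=[\cL+Z(\lambda)]u=0,\qquad
Z(\lambda,k)=\frac{\lambda(\lambda+\delta+\beta k^2)}{\alpha\lambda+Dk^2},\label{T}
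\end{equation}
where $Z$ acts as a multiplier on the mode with wave number $k$. For real $\lambda>0$ the operator $T$ is self--adjoint, and its eigenvalues depend continuously on $\lambda$. As $\lambda\to0$ it tends to $T(0)=\cL+(\delta/\alpha)\Pi$ with $\Pi u=\bar u$, which is the Hessian of $E$. For $\lambda\ge2|\delta|$ one has $Z\ge\lambda/2$, so $T$ is positive for large $\lambda$. Consequently, for \emph{all} parameters, a negative eigenvalue of the Hessian implies a real positive growth rate.

For the converse we use
\begin{equation}
\operatorname{Im}Z=\operatorname{Im}\lambda\;
\frac{\alpha|\lambda|^2+Dk^2(2\operatorname{Re}\lambda+\delta+\beta k^2)}{|\alpha\lambda+Dk^2|^2}.\label{ImZ}
\end{equation}
Under (\ref{cond}) the fraction is positive for every admissible $k$. The imaginary part of $\int u^*Tu\,dy=0$ then excludes nonreal $\lambda$. For real $\lambda$ the same fraction equals $\partial_\lambda Z$, so the eigenvalues of $T(\lambda)$ increase strictly. Each negative eigenvalue of $T(0)$ crosses zero exactly once, and no other eigenvalue does. This proves the count in (III).

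The rest of (III) follows from a classical Sturm argument (cf.\ \cite{CGS}). A nonuniform stationary state has $F={\rm const}$, so $\cL\phi'=0$. We call each monotone piece of $\phi$ a wall. For $j$ walls in the channel, $\phi'$ is the $j$th Dirichlet eigenfunction of $\cL$. The Neumann eigenvalues lie strictly lower, so $\cL$ has at least $j$ negative eigenvalues. For $j$ pairs of walls on the ring, $\phi'$ has $2j$ zeros and $\cL$ has at least $2j-1$ negative eigenvalues. The rank--one term $(\delta/\alpha)\Pi$ removes at most one of them, and none if $\delta\le0$. This proves (III). In particular, the periodic undulations observed in Ref.~\cite{RZKR} cannot be stable states of (\ref{m1},\ref{m2}).

The stability limit of the symmetric one--wall ZZ at $P_a=0$ can now be given exactly. In the channel this state is $\phi\propto\sn(z,r)$, with
\[
z=\kappa(y-L/2),\qquad \kappa L=2\eK,\qquad m=K\kappa^2(1+r^2).
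\]
Here $\eK$ and $\eE$ denote the complete elliptic integrals of modulus $r$. Then $\cL=K\kappa^2(-\partial_z^2-1-r^2+6r^2\sn^2z)$. Its second Neumann eigenfunction is $\sn z\,\dn z$, with eigenvalue $3K\kappa^2r^2>0$. So $\cL$ is invertible and has exactly one negative eigenvalue. Direct differentiation gives
\[
\cL\,(1+r^2-2r^2\sn^2z)=-K\kappa^2(1-r^2)^2 .
\]
The lowest eigenvalue of $T(0)$ increases with $\delta/\alpha$ and changes sign where $1+(\delta/\alpha)\av{\cL^{-1}1}=0$. Using $r^2\av{\sn^2}=1-\eE/\eK$, we find that all growth rates have negative real part if and only if
\begin{equation}
\mu_{hb}-\mu>\frac{3gD}{\gamma h}\,\frac{K\kappa^2(1-r^2)^2}{2\eE/\eK-1+r^2}.\label{finite}
\end{equation}
The static problem used here is that of the phase--field model, whose bifurcations have been studied before \cite{Eilbeck}. What (III) adds is that it decides the dynamical stability for $h>0$. For $\kappa L\gg1$ the last fraction in (\ref{finite}) is asymptotic to $64K\kappa^3Le^{-2\kappa L}$. A finite channel thus loses its ZZ slightly below HB.

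On the infinite line with $P_a=0$ the wall is $\phi=\phi_{zz}\tanh(\kappa y)$, with $\phi_{zz}^2=m/g_1$ and $\kappa^2=m/2K$, and $\cL\ge0$. For $\delta\ge0$, either $|\operatorname{Im}Z|$ or $Z$ itself has a positive lower bound that is uniform in $k$. So $T(\lambda)$ is invertible whenever $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$. For $\delta<0$ and small $\lambda>0$, Fourier transformation gives
\[
\int\phi'\,T(\lambda)\phi'\,dy=2\phi_{zz}^2\,\delta\sqrt{\lambda/(\alpha D)}+o(\sqrt\lambda)<0 .
\]
The bottom of the spectrum of $T(\lambda)$ then passes through zero at some $\lambda>0$. This is the instability of Ref.~\cite{ZK}. The first half of the argument shows that no other instability precedes it, for any ratio $K/D$.

The energy also explains the hysteresis. For $m>0$ and $\delta>0$ one has, up to an additive constant,
\[
E=\av{\tfrac K2\phi'^2+U(\phi)}+\frac{(\eta+\delta\bar\phi)^2}{2\alpha\delta},
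\qquad U=\tfrac{g_1}4(\phi^2-\phi_{zz}^2)^2 .
\]
Suppose $|\eta|<\delta\phi_{zz}$. A wall placed such that $\delta\bar\phi=-\eta$ then has $E=O(1/L)$, while the energy of uniform states has a positive lower bound independent of $L$. So in a long channel the absolute minimum is nonuniform, and by the Sturm argument it has one wall.

Suppose instead $|\eta|\ge\delta\phi_{zz}$. By Jensen's inequality, $\av U$ is at least the convex envelope of $U$ evaluated at $\bar\phi$. The resulting lower bound for $E$ is smallest at some $|\bar\phi|\ge\phi_{zz}$. There the envelope equals $U$, so a uniform state attains the bound. For $\delta\le0$ the minimum is again uniform, by the Sturm argument.

The Maxwell line is therefore $|\eta|=\delta\phi_{zz}$, which for $P_a=0$ is HB. The ARs, $\phi^2=\mu/g$, have a positive Hessian if $\mu>0$ and $3\mu/\alpha>m$. The second condition defines the restabilization line of Ref.~\cite{RZKR}. Between that line and HB the ARs of a long channel are local but not global minima of $V$. The hysteresis is thus that of a first--order transition.

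It remains to prove (II). Let $P_a=0$, $\mu>0$ and $\delta<0$. We seek waves $\phi(y-ct)$, $Q(y-ct)$ in the space $X$ of $H^1$ functions with $\phi(y+\ell/2)=-\phi(y)$. On such functions $\partial_y$ is invertible. Put $k_0^2=\mu/(K+D)$. We take $\ell=L$, unless $k_0L/2\pi$ is an odd integer, in which case we take $\ell=L/2$. Then $k_0$ is not a wave number of $X$.

Equations (\ref{sys}) give $Q=c\phi'-A$ and $cQ=DF'$. With $\varepsilon=c/D$ this is
\begin{equation}
F_\sigma'+\varepsilon A=0,\qquad F_\sigma=-K\phi''-\sigma\phi+g_1\phi^3,\label{tw}
\end{equation}
where $\sigma=m+D\varepsilon^2$. Conversely, each nonzero solution with $\varepsilon>0$ and this value of $\sigma$ yields a travelling wave of (\ref{m1},\ref{m2}).

We release the relation between $\sigma$ and $\varepsilon$ for the moment and treat $\sigma$ as an unknown. For $\varepsilon\ge0$ consider
\begin{equation}
\Psi_\varepsilon(\sigma,\phi)=(KM)^{-1}\big[F_\sigma+\varepsilon\,\partial_y^{-1}A+\av{\phi,A}\,\partial_y^{-1}\phi\big].\label{Psi}
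\end{equation}
This maps $\mathbb R\times X$ to $X$, equals $\phi$ plus a compact map, and commutes with translations. Its zeros are smooth. The scalar product of the bracket with $\phi'$ is $-(\varepsilon+\|\phi\|^2)\av{\phi,A}$. So the zeros with $\phi\ne0$ are exactly the nonzero solutions of (\ref{tw}) that satisfy $\av{\phi,A}=0$.

These zeros obey a priori bounds. Multiplying (\ref{tw}) by $\phi'$ gives $\av{F_\sigma,\phi''}=0$. Multiplying it by $F_\sigma$ gives $\av{F_\sigma,A}=0$ if $\varepsilon>0$, and this also holds for $\varepsilon=0$, where $F_\sigma=0$. Write $A=W-\beta\phi''$ with $W=\alpha F_\sigma+(\alpha\sigma-\mu)\phi$. The relations $\av{\phi,A}=0$, $\av{F_\sigma,\phi''}=0$ and $\av{W,A}=0$ then read
\begin{align}
(K+D)\|\phi'\|^2+g\av{\phi^4}&=\mu\|\phi\|^2,\label{i1}\\
K\|\phi''\|^2+3g_1\av{\phi^2\phi'^2}&=\sigma\|\phi'\|^2,\label{i2}\\
\|W\|^2&=\beta(\mu-\alpha\sigma)\|\phi'\|^2.\label{i3}
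\end{align}
Hence $0<\sigma\le\mu/\alpha$ and $\|\phi\|^2\le\mu/g$, and the $H^2$ norm of $\phi$ is at most a fixed multiple of $\|\phi\|$.

For bounded $\varepsilon$ these zeros also stay away from $\phi=0$. Otherwise a sequence $\phi/\|\phi\|$ would converge in $H^1$ to a nonzero solution of the linear part of (\ref{tw}). Each wave number in the limit would satisfy $ik(Kk^2-\sigma)+\varepsilon[(K+D)k^2-\mu]=0$. The imaginary part allows only one value of $|k|$, and the limit of (\ref{i1}) forces $|k|=k_0$. This was excluded.

At $\varepsilon=0$ all zeros can be listed. Up to translation, the nonzero solutions of $F_\sigma=0$ in $X$ are multiples of $\sn(4n\eK y/\ell,r)$, with $n$ odd and $\sigma=K(1+r^2)(4n\eK/\ell)^2$. For fixed $n$ one has $d\sigma/dr>0$. The condition $\av{\phi,A}=0$ becomes
\begin{equation}
\alpha\sigma+\beta\rho=\mu,\qquad \rho=\|\phi'\|^2/\|\phi\|^2 .\label{rho}
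\end{equation}
The Fourier series of $\sn$ shows that $\rho/(2\pi n/\ell)^2$ is the mean of $j^2$ over odd $j>0$, with weights $\sinh^{-2}(j\tau)$. Here $\tau=\pi\eK(\sqrt{1-r^2})/2\eK(r)$ decreases with $r$. The $\tau$ derivative of this mean is $-2$ times the covariance of $j^2$ and $j\coth j\tau$. It is negative, because both increase with $j$.

The left side of (\ref{rho}) therefore increases with $\sigma$ at a rate of at least $\alpha$. It starts from $(K+D)(2\pi n/\ell)^2$ at $r=0$. So there is exactly one circle of zeros, at $\sigma=\sigma_n$, for each odd $n$ with $2\pi n/\ell<k_0$, and there are no others.

Each circle is nondegenerate, meaning that the kernel of the linearization is spanned by $\phi'$. Let $(\dot\sigma,u)$ lie in this kernel, let $\dot N$ be the resulting variation of $\av{\phi,A}$, and put $\cL_\sigma=KM-\sigma+3g_1\phi^2$. Then
\[
\cL_\sigma u-\dot\sigma\phi+\dot N\,\partial_y^{-1}\phi=0 .
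\]
The scalar product with $\phi'$ gives $\dot N=0$. The only periodic null vector of $\cL_\sigma$ is $\phi'$, since at fixed $\sigma$ the period has a positive derivative with respect to $r$. Hence $u=\dot\sigma\,\partial_\sigma\phi+{\rm const}\,\phi'$. This gives $\dot N=\dot\sigma\|\phi\|^2\,d(\alpha\sigma+\beta\rho)/d\sigma$, so $\dot\sigma=0$.

Moreover $\sigma_1>m$ for large $\ell$. Indeed $\delta<0$ means $m<\mu/\alpha$, so we can fix $\sigma_*$ with $\max(m,0)<\sigma_*<\mu/\alpha$. At $\sigma=\sigma_*$ the solution with $n=1$ tends to two separate walls as $\ell\to\infty$, and $\rho\to0$. The left side of (\ref{rho}) is then less than $\mu$, which implies $\sigma_1>\sigma_*$.

We now apply the $S^1$--equivariant degree \cite{Ize}. It is defined for an equivariant map of the form ``$\phi$ plus compact'' on a bounded invariant open set $\Omega\subset\mathbb R\times X$ with no zeros on $\partial\Omega$. If no point of $\Omega$ is fixed by all translations, it is a sequence of integers $d_1,d_2,\dots$. It is additive, vanishes when there are no zeros, and is invariant under equivariant homotopies without boundary zeros. A nondegenerate circle of zeros with isotropy $\mathbb Z_n$, $n$ odd, contributes $\pm1$ to $d_n$ and nothing to the other entries.

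Put $\sigma=s+D\varepsilon^2$, and fix $\varepsilon_1>0$ with $D\varepsilon_1^2>\mu/\alpha-m$. Let $\Omega$ be the product of the interval $m<s<\mu/\alpha+1$ with an annulus in $X$ that contains all zeros with $\phi\ne0$ and $0\le\varepsilon\le\varepsilon_1$ in its interior. By the a priori bounds, a zero can lie on $\partial\Omega$ only at $s=m$. Suppose this never happens for $0<\varepsilon\le\varepsilon_1$.

By compactness and the implicit function theorem, the zeros for small $\varepsilon>0$ are the continuations of the circles listed above, with the same isotropy. Only the circle $n=1$ contributes to $d_1$. It lies in $\Omega$ because $\sigma_1>m$, so $d_1=\pm1$. At $\varepsilon=\varepsilon_1$ the bound $\sigma\le\mu/\alpha$ leaves no zeros in $\Omega$, so $d_1=0$. This contradicts homotopy invariance.

Hence there is a zero with $s=m$ and $\varepsilon>0$, which is a travelling wave. The bound $m+c^2/D\le\mu/\alpha$ gives $c^2\le-D\delta/\alpha=\gamma h(\mu-\mu_{hb})/(3g)$. This proves (II). The wave is periodic in time, so on these rings no functional can decrease along all nonstationary solutions.

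In summary, the normal form is relaxational for all lengths and misalignments if and only if $\mu\le\max(0,\mu_{hb})$. The line HB, first found as a property of static solutions, is the boundary of the relaxational regime, the Maxwell line between ZZs and ARs, and the exact stability limit of an isolated wall. We have not determined the stability of the travelling waves. All statements concern (\ref{m1},\ref{m2}), which describe the experiment only near the C2 point.

The construction of $V$ also applies in two dimensions. Add $K_x\partial_x^2\phi$ to (\ref{m1}) and $D_x\partial_x^2\theta$ to (\ref{m2}), with $K_x,D_x>0$, and take a periodic box. For a wave vector $k\ne0$ put
\[
K_k=K_xk_x^2+Kk_y^2,\quad D_k=D_xk_x^2+Dk_y^2,\quad S_k=\gamma k_y^2/D_k,\quad g_k=g+hS_k/3 .
\]
Let $\mathcal G$ have Fourier components $(\phi^3)_k+(K_k-\mu+S_k\nu)\phi_k/g_k$ and mean $\av{\phi^3}+(\eta-\mu\bar\phi)/g$. It is the gradient of a functional $\mathcal E[\phi]$. The field $R=-\partial_t\phi-g\mathcal G$ has zero mean and satisfies
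\[
\partial_tR_k=g_kD_k\mathcal G_k+B_k\,\partial_t\phi_k,\qquad
B_k=D_k+(1-g/g_k)(K_k+\mu_{hb}-\mu).
\]
For $\mu\le\mu_{hb}$ all $B_k$ are positive. The calculation leading to (\ref{dV}) then shows that $\mathcal E+\frac12\sum_{k\ne0}|R_k|^2/(gB_k+g_kD_k)$ decreases unless $\phi$ is stationary. Oscillating and drifting patterns are thus excluded below HB in this extension as well.

\end{document}
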